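# Identifying long-term treatment effects without surrogacy when treatment data are absent in a target study

Claude

*Autonomous unpublished manuscript*

**Abstract.** A trial often records a treatment and some short-term variables, while a target study records those variables and a long-term outcome but not the treatment its members took. Such studies are usually combined under surrogacy, an assumption regarded as untestable. We determine what can be learned without it. In every causal diagram with hidden variables and sufficiently large finite state spaces, the long-term effect is identified at almost every law if and only if surrogacy holds or the diagram contains a *witness*. A witness is a short-term consequence of treatment that can be separated from the outcome, possibly after reweighting. It allows both direct effects and unmeasured exposure–outcome confounding, and its existence can be checked in polynomial time. We then dispense with the diagram. If uptake is ignorable given baseline covariates, one rule based only on the two observed laws is almost never wrong, and it recovers the effect whenever there is a witness. Where surrogacy fails, knowing the true diagram therefore identifies nothing more.

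## 1. Introduction

Trials usually end before the outcomes that matter most have occurred. Observational studies follow people for longer, but may not record the treatment. Athey et al. (2019) and Wen and Sarvet (2025) combine such sources by regressing the outcome on short-term variables in one and averaging the regression over each arm of the other.

This requires surrogacy (Prentice, 1989): given the short-term variables, treatment must carry no information about the outcome. The requirement generally fails if treatment has a direct effect, or if exposure and outcome share an unmeasured cause. It also fails if treatment keeps changing the exposure after the trial ends, a limitation that Wen and Sarvet single out. Treatment and outcome are never observed together, so the usual test of surrogacy is unavailable.

We ask two questions. Which causal structures identify the long-term effect from these two sources? And must the investigator know the structure? Theorem 1 answers the first with a necessary and sufficient condition. Theorem 2 shows that, where surrogacy fails, the answer to the second is no.

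### 1.1. Related literature.

Several sufficient conditions are known. An exclusion restriction can identify a regression on variables that are never observed with the outcome (Cross and Manski, 2002; Kim et al., 2016). A known proxy mechanism can be inverted to restore a hidden variable (Kuroki and Pearl, 2014). The linear system in Algorithm 1 is this device, and we claim no novelty for it. Shpitser et al. (2023) combine proxies with the reweighting operations of Tian and Pearl (2002), and Lee and Bareinboim (2020) treat studies that record different variables. Both give sufficient conditions.

For the present design, Hung and Chen (2026) handle confounding with designated proxies. Liu and Ghassami (2026) allow direct effects, using an instrument and an additive outcome model.

Patterns of independence have also been used to justify adjustment when the diagram is unknown (Entner et al., 2013), and to predict associations between variables never observed together (Tsamardinos et al., 2012; Schkoda et al., 2024).

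To our knowledge, two contributions are new. The first is the converse: without surrogacy or a witness, no method identifies the effect, at almost any law. The second is a rule that matches this boundary without being given a diagram, a proxy or an instrument. The proofs rely on the theory of nested Markov models (Evans, 2018; Evans and Richardson, 2019).

### 1.2. Motivating examples.

Below, $A$ is the treatment, $Y$ is the outcome, and $\leftrightarrow$ denotes an unmeasured common cause.

*Example 1.* A counselling program affects use of a preventive drug at two trial visits, $M_1$ and $M_2$, and at all later times. The later effects produce an arrow $A\to Y$. Suppose the other edges are $A\to M_1\to M_2\to Y$, $A\to M_2$ and $M_1\leftrightarrow M_2$, and uptake of the program is unconfounded. In the target population,
$$E(Y\mid m_1,m_2)=\sum_a P(A=a\mid m_1,m_2)\,E(Y\mid A=a,m_2).$$
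The trial and the uptake rate determine the weights. Varying $m_1$ then gives linear equations for the missing regression.

*Example 2.* Suppose $A\to M_1\to Y$, $A\to Y$ and $M_1\leftrightarrow Y$. The effect is not identified. It becomes identified if both studies also measure a side effect $W$ whose only edge is $A\to W$.

*Example 3.* Suppose $A\to Y$, $A\to W$, $Z\to K\to W$ and $W\leftrightarrow Z\leftrightarrow Y$. No conditioning set separates $W$ from $Y$. After weighting by $1/P(K\mid Z)$, however, they are independent given $(A,K)$, and the effect is again identified. This is a dormant independence in the sense of Shpitser and Pearl (2008).

### 1.3. Organization of the paper.

Section 2 fixes notation. Sections 3 and 4 treat known and unknown diagrams. Section 5 considers treatments that are unavailable outside the trial, and Section 6 considers estimation. Proofs are in Appendices A–C.

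## 2. Data structure

### 2.1. Notations.

The trial ($S=1$) records $(L,A,M)$ and the target study ($S=0$) records $(L,M,Y)$. Here $L$ contains baseline covariates, $A\in\{0,\dots,k-1\}$ with $k\ge2$, and $M$ is a set of short-term variables. Every variable has finitely many levels, and at least two. We work within a stratum of $L$ and suppress it. Population effects follow by averaging over $L$ given $S=0$.

Let $V=M\cup\{Y\}$. We write $x$ for a value of $V$, $x_T$ for its restriction to $T$, and $y=x_Y$. In the target population, $P_a$ is the law of $(M^a,Y^a)$, $p_a$ is its $M$-margin, and $r$ is the observed law of $(M,Y)$. Put $p=(p_0,\dots,p_{k-1})$.

A *diagram* $G$ is an acyclic graph on $V\cup\{A\}$ with directed and bidirected edges. No arrowhead points at $A$, which is the variable being set, and $Y$ has no children.

For $T\subseteq V$, let $\overline T$ consist of $T$ and its parents other than $A$. Call $T$ *affected* if it contains a child of $A$. The *districts* of $T$ are its connected components under the bidirected edges within $T$. Four sets are used throughout:

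- $R$ consists of $Y$ and its ancestors in $V$.
- $D$ is the district of $R$ that contains $Y$.
- $B=\overline D\setminus\{Y\}$ is the set of short-term variables needed to screen $Y$ from the rest of $R$, given treatment.
- $H$ is the set of members of $D\setminus\{Y\}$ with no child in $D$.

In particular, $H$ is empty if no ancestor of $Y$ is confounded with $Y$.

### 2.2. Target estimand.

We wish to identify
$$\Psi^a=E(Y^a\mid S=0)=\sum_{x_B}E(Y^a\mid M_B^a=x_B,S=0)\,p_a(x_B).\tag{1}$$

## 3. Identification: the diagram is known

### 3.1. Identifying assumptions.

**Assumption 1 (Trial).** The law of $M$ given $A=a$ and $S=1$ is $p_a$.

**Assumption 2 (Diagram).** The laws $P_a$ are strictly positive. They arise from a causal directed acyclic graph whose latent projection is $G$. The hidden variables have unrestricted state spaces.

**Assumption 3 (Uptake).** For a known set $C\subseteq B$ and unknown positive functions $\omega_a$,
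$$P(A=a,V=x\mid S=0)\propto\omega_a(x_C)P_a(x).$$

Assumption 1 follows from the consistency, randomization and transport conditions of Wen and Sarvet. Assumption 3 with $C=\emptyset$ says that uptake is ignorable given $L$. Taking $C=B$ leaves the joint law of $A$ and $M_B$ unrestricted, as in their model.

We say that $\Psi^a$ is *identified at a law* if it takes the same value at every law that satisfies these assumptions and has the same $(p,r)$. The laws allowed by Assumption 2 form a full-dimensional subset of a finite-dimensional parameter space (Appendix A). "Almost every law" refers to Lebesgue measure on that space.

### 3.2. Surrogacy and witnesses.

We say that *surrogacy holds* if $D$ is not affected.

A set is *reachable* if it can be obtained from $V$ by repeatedly deleting either a district of the current set or a vertex with no child in the current set.

A *witness* is an affected district $F$ of a reachable set $T\supseteq D$ such that
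$$Y\notin F\qquad\text{and}\qquad\overline F\not\subseteq B.$$
We then say that $T$ *carries* a witness. The witnesses in Examples 1–3 are $\{M_1,M_2\}$, $\{W\}$ and $\{W\}$.

**Theorem 1.** *Let Assumptions 1–3 hold, with any $\omega$.*

*(i) If surrogacy holds, every $\Psi^a$ is identified at every law, by using $E(Y\mid M_B,S=0)$ as the regression in (1).*

*(ii) If $G$ has a witness and every short-term variable has at least $k$ levels, every $\Psi^a$ is identified at almost every law, by Algorithm 1.*

*(iii) Suppose surrogacy fails, $G$ has no witness, and every variable in $H$ has more than $2|H|$ levels. Then, at almost every law, no $\Psi^a$ and no difference $\Psi^a-\Psi^{a'}$ with $a\ne a'$ is identified.*

*Whether $G$ has a witness can be decided in time polynomial in $|V|$.*

Part (i) is the formula of Wen and Sarvet. Part (iii) is stronger than the usual statement of non-identification, which exhibits one pair of indistinguishable laws. It rules out methods that work outside an exceptional set, including all methods based on rank conditions.

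Let $Q_a[T]$ be the law of $T$ when $A$ is set to $a$ and $V\setminus T$ is set to $x_{V\setminus T}$. For reachable $T$ omitting $Y$, this kernel is a known rational function of $p_a$.

Lemma 1 shows that a diagram with a witness has a *plan*, which consists of:

- a sequence of deletions from $V$ to a set $T\supseteq D$, in which every deleted affected district $F'$ has $\overline{F'}\subseteq B$;
- an affected district $F$ of $T$ and a vertex $w\in\overline F\setminus\overline E$, where $E$ is the district of $Y$ in $T$.

**Algorithm 1 (given a plan).**

1. Start from $f=r$ and follow the deletions. Sum $f$ over each deleted childless vertex, and divide it by $Q_0[F']$ for each deleted district $F'$. Let $\lambda_a$ be the product of $Q_a[F']/Q_0[F']$ over the deleted districts.
2. Put $u_a=Q_a[T\setminus E]$. For each value of the variables other than $w$, solve $f(x_w)=\sum_a c_a\,u_a(x_w)$ for $c_0,\dots,c_{k-1}$.
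3. Put
$$h_a=\frac{\sum_{x_{E\setminus R}}c_a}{\lambda_a\,Q_a[(E\cap R)\setminus D]},$$
and use $\sum_y y\,h_a/\sum_y h_a$ as the regression in (1).

Whenever the algorithm passes to a smaller set $T'$, including $E$ and $D$, arguments outside $\overline{T'}$ are set to a fixed level. The algorithm is valid at every law where the vectors $u_a$ are linearly independent. This condition concerns the trial alone.

## 4. Identification: the diagram is unknown

In this section $C=\emptyset$, so $r=\sum_a\pi_aP_a$ for unknown positive uptake probabilities $\pi_a$. "Almost every law" now also covers $\pi$.

A *rule* is a measurable function of $(p,r)$ that either abstains or reports values for $\Psi^0,\dots,\Psi^{k-1}$. It is *sound* if, for every diagram and almost every law of that diagram, it abstains or is correct.

Let $\mathcal P(G')$ be the set of positive trial laws that satisfy the equality constraints of a diagram $G'$. This is the nested Markov model of $G'$ with $Y$ removed.

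**Algorithm 2 (no diagram given).**

1. Keep each diagram $G'$ for which $\mathcal P(G')$ contains $p$ and is a subset of every $\mathcal P(G'')$ that contains $p$.
2. For each kept diagram with a witness, run Algorithm 1 with a fixed plan. Using the sets of that diagram, put $m_a(y)=\sum_{x_{R\setminus\{Y\}}}h_a\,Q_a[R\setminus D]$. The diagram *passes* if:
   - (a) each linear system has exactly one solution; and
   - (b) $\sum_a m_a$ is the $Y$-margin of $r$, and $\sum_y m_a(y)\neq0$ for each $a$.
3. If some diagram passes, take the first and report $\sum_y y\,m_a(y)/\sum_y m_a(y)$. Otherwise abstain.

**Theorem 2.** *Let Assumptions 1–3 hold with $C=\emptyset$, and let every short-term variable have more than $k$ levels. Let $G$ be the true diagram.*

*(i) Algorithm 2 is sound.*

*(ii) If $G$ has a witness, Algorithm 2 reports the true values at almost every law.*

*(iii) If $G$ has no witness, every sound rule abstains at almost every law in each of two cases: when the hypotheses of Theorem 1(iii) hold, and when $H=\emptyset$.*

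**Corollary 1.** *In the setting of Theorem 2, suppose surrogacy fails and every variable in $H$ has more than $2|H|$ levels. The following are equivalent:*

*(a) $G$ has a witness.*

*(b) Given $G$, the effect is identified on a set of laws of positive measure.*

*(c) Without knowledge of $G$, Algorithm 2 recovers the effect at almost every law.*

**Remark 1.** The case $H=\emptyset$ of Theorem 2(iii) includes diagrams in which surrogacy holds. In these diagrams the data can justify the surrogate formula exactly when there is a witness. That is also exactly when the effect would remain identified after adding $A\to Y$.

## 5. Trial treatment not yet available in the target population

Suppose now that everyone in the target population takes level $0$, so that $r=P_0$.

**Corollary 2.** *Let Assumptions 1 and 2 hold, let $r=P_0$, and let $a\neq0$. If surrogacy holds, $\Psi^a$ is identified at every law. Otherwise it is unidentified at almost every law.*

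Wen and Sarvet obtain the same formula for unrecorded and for unavailable treatments. Theorem 1 and Corollary 2 show that the two settings differ once surrogacy is in doubt. A witness helps only if some members of the target population took the treatment.

## 6. Estimation

Suppose the target study and each trial arm supply independent random samples, with sizes proportional to $n$. Apply Algorithm 2 to the empirical laws and solve its linear systems by least squares. Each check asks whether a rational function of $(p,r)$ vanishes. Declare it zero when its absolute value is below $n^{-1/3}$.

**Theorem 3.** *In the setting of Theorem 2, the following hold at almost every law. With probability tending to one, the empirical procedure abstains if and only if Algorithm 2 does. If $G$ has a witness, the resulting estimator satisfies $\sqrt n(\hat\Psi^a-\Psi^a)\rightsquigarrow N(0,\sigma_a^2)$ for some finite $\sigma_a^2$.*

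## 7. Discussion

Surrogacy is one of exactly two routes to identification in this design. The other uses a variable that responds to treatment and can be separated from the outcome. Thus a measurement with no value as a surrogate, such as a harmless side effect, may be what identifies the long-term effect.

The results have limits. Assumption 3 is maintained throughout, and Theorem 2 needs ignorable uptake. Exceptional laws have measure zero but can be scientifically meaningful. For example, Algorithm 2 can be misled if treatment acts on both $w$ and $Y$ through a single hidden variable with only $k$ states. Theorem 3 is pointwise, and a weak witness will give imprecise estimates. Algorithm 2, unlike the check for a witness, enumerates diagrams.

Two cases are not settled. Theorem 1(iii) does not cover variables in $H$ with few levels. Theorem 2 does not say whether a sound rule can report when surrogacy holds, there is no witness, and $H\ne\emptyset$.

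## Appendix A. Background and sufficiency

We use three published results.

**(F1) Kernels** (Tian and Pearl, 2002). We have $Q_a[V]=P_a$, and for all sets of vertices:

- (K1) $Q_a[T]$ is a function of $x_{\overline T}$, and it depends on $a$ only if $T$ is affected.
- (K2) If $F$ is a district of $T$, then $Q_a[T]=Q_a[F]\,Q_a[T\setminus F]$.
- (K3) If $v\in T$ has no child in $T$, then $\sum_{x_v}Q_a[T]=Q_a[T\setminus\{v\}]$.

For positive laws, the kernels of reachable sets are rational functions of $P_a$.

**(F2) Parametrization** (Evans and Richardson, 2019; Richardson et al., 2023). The *nested model* is the set of positive $(P_a)$ that admit kernels on the reachable sets satisfying (K1)–(K3). It is defined by finitely many rational equations with positive denominators.

It is smoothly parametrized by $\theta=(\theta^*,\theta^0,\dots,\theta^{k-1})$ in an open set $\Theta$. Here $\theta^*$ belongs to the unaffected sets, and $P_a=P(\theta^*,\theta^a)$ for a single polynomial map $P$. The coordinates belonging to sets that omit $Y$ parametrize $p$.

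**(F3) Dimension** (Evans, 2016, 2018; Rosset et al., 2018). The hidden variables may be taken to be parentless and finite. The laws of Assumption 2 are then the positive laws in the image of a product of simplices under a polynomial map. They form a semialgebraic subset of $\Theta$ with nonempty interior.

It follows that almost every such law is an interior point, and that interior points are dense among these laws. We also use two elementary facts. A rational function that vanishes on a set of positive measure vanishes identically. A semialgebraic set of positive measure contains an open set.

**Lemma 1.** *A diagram with a witness has a plan.*

*Proof.* If $R$ carries a witness $F$, reach $T=R$ by deleting childless vertices. Then $E=D$, and any $w\in\overline F\setminus B$ will do.

Otherwise, follow a deletion sequence towards a set that carries a witness. Stop at the first set $T'$ that carries one, say $F$. Every affected district $F'$ deleted so far has $\overline{F'}\subseteq B$.

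If $F\subseteq R$, the district of $R$ containing $F$ would be a witness. So $F\setminus R$ is nonempty. Let $w$ be its last vertex in a topological order. Delete, one childless vertex at a time, every vertex outside $F\cup D$ with no directed path to $F\cup D$ within $T'$. Call the result $T$; it still has $F$ as a district.

Every proper descendant of $w$ lies outside $R$ and comes after $w$, so none lies in $F\cup D$. Hence $w$ has no child in $T$, and $w\notin\overline E$. ∎

**Lemma 2.** *Fix a plan, and consider the model with $j\geq2$ treatment levels, where $w$ has at least $j$ levels. At almost every law, $u_0,\dots,u_{j-1}$ are linearly independent functions of $x_w$, for every value of the other variables.*

*Proof.* Fix a value $x^\circ$ of the other variables. It suffices to find one law in the nested model at which the relevant $j\times j$ minor is nonzero.

Take a bidirected path $v_1\leftrightarrow\dots\leftrightarrow v_s$ in $F$ that starts at a child of $A$. Let it end at $w$ if $w\in F$, and at a child of $w$ otherwise. Put independent hidden variables $U_1,\dots,U_{s-1}$, uniform on $\{0,\dots,j-1\}$, on its edges. Set $U_0=a$.

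For $i<s$, let $v_i$ take the value $x^\circ_{v_i}$ exactly when $U_{i-1}=U_i$. If $v_s=w$, set $w=U_{s-1}$. Otherwise let $w$ be uniform, and let $v_s$ take the value $x^\circ_{v_s}$ exactly when $U_{s-1}=x_w$. Hold all other variables at $x^\circ$.

At $x^\circ$, $u_a$ is then a positive multiple of $1\{x_w=a\}$. Adding a little independent noise to each mechanism makes the law positive and keeps the minor nonzero. ∎

*Proof of Theorem 1(i) and (ii).* Since $Q_a[R]=Q_a[D]\,Q_a[R\setminus D]$ and the second factor does not involve $y$,
$$P_a(y\mid x_B)=Q_a[D]\Big/\sum_yQ_a[D].\tag{2}$$
Under surrogacy this does not depend on $a$. It then equals $r(y\mid x_B)$, because $C\subseteq B$. This proves (i).

For (ii), note that every vertex of $B$ belongs to $D$ or has a child in $D$. So Step 1 never sums over a vertex of $B$. By the definition of a plan and (K1), each $\lambda_a$ is a function of $x_B$. Induction using (K2) and (K3) gives, up to a common constant,
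$$f=\sum_a\omega_a\lambda_aQ_a[T]=\sum_a\{\omega_a\lambda_aQ_a[E]\}\,u_a.$$
The terms in braces do not involve $x_w$, because $B\subseteq\overline E$. By Lemma 2 they are the unique solution $c_a$.

Summing over $E\setminus R$ in reverse topological order turns $Q_a[E]$ into $Q_a[E\cap R]$. The set $D$ is a district of $E\cap R$. Hence $h_a=\omega_aQ_a[D]$, and (2) completes the proof. ∎

*Finding a witness.* The intersection of two reachable sets is reachable: start from one and apply the deletions that produce the other, intersected with the current set. So every set $Z$ has a smallest reachable superset $\langle Z\rangle$. It is found by greedily making deletions that avoid $Z$.

First check $R$. If it carries no witness, let $F_1,\dots,F_s$ be its affected districts other than $D$. Each $F_j$ lies in $B\setminus D$, so each of its vertices has a child in $D$. It can therefore be deleted only as part of a district. Thus:

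$$\text{a reachable set containing } D \text{ contains all of } F_j \text{ or none of it.}\tag{3}$$

Suppose $T$ carries a witness $F$. As in Lemma 1, $F\not\subseteq R$. Follow a bidirected path in $F$ from a child of $A$ to its first vertex $v\notin R$. Any earlier vertices lie in a single $F_j$, and $F_j\subseteq T$ by (3). So $\langle D\cup F_j\cup\{v\}\rangle$, or $\langle D\cup\{v\}\rangle$ if there are no earlier vertices, is a subset of $T$ in which the district of $v$ is a witness. Only $O(|V|^2)$ sets need to be checked. ∎

## Appendix B. Necessity

We change two arms so that the changes cancel in the target study. Since the labels are arbitrary, we use arms $0$ and $1$.

An *$a$-direction* is a family of real functions $\Delta[T]$ of $x_{\overline T}$, indexed by the reachable sets containing $Y$, such that:

- (D1) $\sum_y\Delta[T]=0$.
- (D2) $\Delta[T]=\Delta[E]\,Q_a[T\setminus E]$, where $E$ is the district of $Y$ in $T$.
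- (D3) $\sum_{x_v}\Delta[T]=\Delta[T\setminus\{v\}]$ whenever $v\ne Y$ has no child in $T$.

Adding a small multiple of an $a$-direction to the kernels of arm $a$ preserves positivity, (K2), (K3) and $p_a$. It preserves (K1) if the direction vanishes on unaffected sets.

Suppose there is no witness, and let $F_1,\dots,F_s$ be as in (3). For reachable $T\supseteq D$, define
$$\rho_T=\frac{\omega_1}{\omega_0}\prod_{j:\,F_j\cap T=\emptyset}\frac{Q_1[F_j]}{Q_0[F_j]}.$$
This is a function of $x_B$.

**Lemma 3.** *Suppose there is no witness. Let $\Delta$ be a $0$-direction that vanishes unless $T\supseteq D$. Suppose $\sum_{x_z}\Delta[T]/\rho_T=0$ whenever $T\supseteq D$ and $z\in H$ has no child in $T$. Then $\Delta[T]/\rho_T$, taken to be zero when $T\not\supseteq D$, is a $1$-direction.*

*Proof.* Only sets $T\supseteq D$ need checking, and (D1) is immediate.

Let $F\neq E$ be an affected district of $T$. It is not a witness, so $F\subseteq B\setminus D$. It therefore lies inside some $F_j$, and it equals $F_j$ by (3). Conversely, each $F_j\subseteq T\setminus E$ lies in an affected district of $T$, and so equals that district. Hence
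$$Q_1[T\setminus E]/Q_0[T\setminus E]=\rho_E/\rho_T,$$
which gives (D2).

Now let $v\neq Y$ have no child in $T$. If $v\notin D$, then $v\notin B$, so $\rho_T=\rho_{T\setminus\{v\}}$ does not involve $x_v$, and (D3) is inherited from $\Delta$. If $v\in D$, then $v\in H$, and (D3) is the hypothesis. ∎

Define
$$\mathcal Q=\Big\{q(x_B):\ \sum_{x_z}q=\sum_{x_z}q/\rho_D=0\ \text{ for all }z\in H\Big\},\qquad
\Gamma(x_B)=\sum_{x_{R\setminus\overline D}}Q_0[R\setminus D].$$

**Lemma 4.** *Under the hypotheses of Theorem 1(iii), fix $\omega$ and a positive function $g(x_B)$. At almost every law, some $q\in\mathcal Q$ has $\sum_{x_B}q\,g\,\Gamma\neq0$.*

*Proof.* The laws at which the claim fails form a semialgebraic set. If it has positive measure, it contains an open set. Take a law in that open set, and a hidden-variable model that generates it.

Fix $x_{B\setminus H}$, and call the resulting set of values of $x_B$ the *slice*. Let $n_z$ be the number of levels of $z$. The slice has $N=\prod_{z\in H}n_z$ points, and $\mathcal Q$ imposes at most $2\sum_{z\in H}N/n_z<N$ equations on it. So there is a nonzero $q\in\mathcal Q$ supported on the slice. Choose $x^*$ with $q(x_B^*)\ne0$.

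For $t\in[0,1]$, modify the mechanism of every $v\in R\setminus D$ as follows. If some parent of $v$ other than $A$ differs from its value in $x^*$, then with probability $t$, independently of everything else, reset $v$ to a fixed level other than $x_v^*$. The modified model has the same diagram. Write $\Gamma_t$ for its version of $\Gamma$.

On the slice, every $F_j$ takes the value $x^*_{F_j}$. There, the modification multiplies $Q_0[F_j]$ and $Q_1[F_j]$ by the same factor, which is positive for $t<1$. So $\rho_D$ is unchanged on the slice, and $q$ remains in $\mathcal Q$. For small $t$ the modified law remains in the open set, so $\sum q\,g\,\Gamma_t=0$. This sum is a polynomial in $t$, so it also vanishes at $t=1$.

At $t=1$, a vertex of $R\setminus D$ can take its starred value only if all its parents other than $A$ take theirs. On the slice, all vertices of $B\setminus D$ take their starred values.

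Every vertex of $H$ or of $R\setminus\overline D$ has a directed path to $B\setminus D$ whose later vertices all lie in $R\setminus D$. To see this, follow a directed path from that vertex towards $Y$, and stop just before it next enters $D$. For a vertex of $H$, the first step leaves $D$ by definition.

Arguing backwards along these paths shows that only the term $x=x^*$ survives. That term is unaffected by the modification, so
$$\sum q\,g\,\Gamma_1=q(x^*_B)\,g(x_B^*)\,Q_0[R\setminus D](x^*)\ne0.$$
This is a contradiction. ∎

*Proof of Theorem 1(iii).* Take an interior law and $q\in\mathcal Q$. Choose $\sigma(y)$ with $\sum_y\sigma(y)=0$ and $\sum_yy\,\sigma(y)=1$. Set
$$\Delta[T]=q(x_B)\,\sigma(y)\,Q_0[T\setminus D]\quad\text{if }T\supseteq D,$$
and $\Delta[T]=0$ otherwise. The kernel $Q_0[T\setminus D]$ is taken from a generating hidden-variable model and need not be identified.

Condition (D1) is clear, and (D2) follows from (K2). For $v\notin D$, (D3) follows from (K3), since a childless $v\notin D$ lies outside $B$. If $z\in H$ has no child in $T$, then neither $Q_0[T\setminus D]$ nor $\rho_D/\rho_T$ involves $x_z$. The definition of $\mathcal Q$ then gives
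$$\sum_{x_z}\Delta[T]=\sum_{x_z}\Delta[T]/\rho_T=0.$$
So $\Delta$ is a $0$-direction, and Lemma 3 applies.

Add $\varepsilon\Delta[T]$ to the kernels of arm $0$, and subtract $\varepsilon\Delta[T]/\rho_T$ from those of arm $1$. Surrogacy fails, so every $T\supseteq D$ is affected and (K1) is preserved. For small $\varepsilon$ the new law is in the nested model. It satisfies Assumption 2 because the original law is interior.

The trial law $p$ is unchanged. So is $r$, because $\rho_V=\omega_1/\omega_0$. Summing out $V\setminus R$ by (K3) shows that $\Psi^0$ changes by $\varepsilon\sum q\,\Gamma$, and that $\Psi^0-\Psi^1$ changes by $\varepsilon\sum q\,(1+\omega_0/\omega_1)\,\Gamma$. Apply Lemma 4 with $g=1$ and with $g=1+\omega_0/\omega_1$. ∎

*Proof of Corollary 2.* Sufficiency follows from (2). For necessity, repeat the construction in arm $a$ alone, which leaves $r=P_0$ unchanged. Require only $\sum_{x_z}q=0$ for $z\in H$. Such a $q$ can be chosen nonzero on any slice, as a product of contrasts. Neither Lemma 3 nor $\rho$ is needed, and the rest of Lemma 4 is unchanged. ∎

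## Appendix C. Unknown diagrams

*Proof of Theorem 2(i) and (ii).* Let $(\theta,\pi)$ parametrize the true diagram $G$.

**Step 1: the kept diagrams.** If $p\in\mathcal P(G'')$ on a set of $\theta$ of positive measure, the equations defining $\mathcal P(G'')$ hold identically in $\theta$. Then $\mathcal P(G)\subseteq\mathcal P(G'')$. There are finitely many diagrams. So, almost everywhere, the kept diagrams are exactly those with $\mathcal P(G')=\mathcal P(G)$.

If $G$ has a witness, then $G$ itself passes almost everywhere, by the proof of Theorem 1(ii). Thus (ii) follows from (i).

For (i), fix a diagram $G'$ with $\mathcal P(G')=\mathcal P(G)$ that passes on a set of positive measure. We show that $m_a$ is $\pi_a$ times the $Y$-margin of $P_a$, as a rational identity in $(\theta,\pi)$. Below, the plan and the kernels computed from $p$ are those of $G'$, while the laws come from $G$.

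**Step 2: separating the arms.** Let $f_a$ be the result of applying Step 1 of Algorithm 1 to $P_a$, with $Q_a$ in place of $Q_0$. Because $p\in\mathcal P(G')$, the factors $\lambda_a$ involve neither $x_w$ nor any variable that is summed out. Therefore
$$f=\sum_a\pi_a\lambda_af_a.$$

Fix the variables other than $w$, and regard $f$, $f_a$ and $u_a$ as vectors indexed by $x_w$. Check (a) says that all minors of order $k+1$ of $(f,u_0,\dots,u_{k-1})$ vanish. This holds on a set of positive measure, and hence identically. The minors are linear in $\pi$, and the other quantities do not depend on $\pi$. So, for each $a$ and almost every $\theta$,
$$f_a\in\operatorname{span}(u_0,\dots,u_{k-1}).\tag{4}$$
Here $f_a$ depends only on $(\theta^*,\theta^a)$, and $u_b=u(\theta^*,\theta^b)$ for a single rational function $u$.

**Step 3: adding a fictitious arm.** Introduce a further block $\theta^k$, and put $u_k=u(\theta^*,\theta^k)$.

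The constraints on trial laws concern either one arm or the equality of a kernel between two arms. So $\mathcal P(G')=\mathcal P(G)$ also holds with $k+1$ arms. Apply Lemma 2 to $G'$ with $j=k+1$. It gives a trial law in this common model at which $u_0,\dots,u_k$ are linearly independent. They are therefore independent for almost every $(\theta^*,\theta^0,\dots,\theta^k)$.

For $b\ne a$, substitute $\theta^k$ for $\theta^b$ in the identity behind (4). This leaves $f_a$ unchanged. Together with (4), it shows that $f_a$ lies in the span of every $k$ of the vectors $u_0,\dots,u_k$ that include $u_a$. These spans intersect in the line through $u_a$. Hence
$$f_a\text{ is a multiple of }u_a.\tag{5}$$

**Step 4: recovering the outcome laws.** For fixed $p$, the map $r\mapsto m_b$ is linear; write it as $m_b(r)$. By (5), applying the algorithm to $P_a$ gives $c_b=0$ for $b\ne a$. So $m_b(P_a)=0$ for $b\neq a$.

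The equality in check (b) also holds identically and is linear in $\pi$. Thus $\sum_bm_b(P_a)$ is the $Y$-margin of $P_a$, and so $m_a(P_a)$ is that margin. Finally,
$$m_a(r)=\sum_b\pi_b\,m_a(P_b)=\pi_a\,m_a(P_a).$$
Normalizing over $y$ gives the law of $Y^a$. ∎

*Proof of Theorem 2(iii).* We may allow the rule to see $\pi$ as well. Call $(\theta,\pi)\mapsto(p,\pi,r)$ the *data map*.

First suppose that the hypotheses of Theorem 1(iii) hold. Near almost every point the data map has constant rank, so its fibres form a smooth foliation. Appendix B shows that $\Psi^0$ has a nonzero derivative along the fibre at almost every point. A rule is constant on fibres. By Fubini's theorem, it can report the correct value only on a null set. A sound rule therefore abstains almost everywhere.

It remains to treat $H=\emptyset$ when surrogacy holds. Let $G^+$ be $G$ with $A\to Y$ added. It has the same sets $R,D,B,H$ and no witness, and surrogacy fails in it. So a sound rule abstains at almost every law of $G^+$. We transfer this conclusion to $G$.

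Because $H=\emptyset$, every reachable set containing $Y$ contains $D$. Apply Lemma 3 with $\omega_0=\omega_1$ to each ordered pair of arms. It shows that
$$\mathcal N(p)=\{\Delta[V]:\Delta\text{ is an }a\text{-direction}\}$$
does not depend on $a$.

Let $\nu$ be the uniform law on the levels of $Y$. Under either diagram, $P_a-p_a\otimes\nu\in\mathcal N(p)$. So both data maps take values in
$$\mathcal Z=\Big\{(p,\pi,r):\ p\in\mathcal P(G),\ \ r-\sum_a\pi_a\,p_a\otimes\nu\in\mathcal N(p)\Big\}.$$
By (F2), $\mathcal N(p)$ has constant dimension and varies smoothly with $p$, so $\mathcal Z$ is a manifold.

At a law with identical arms, a small element of $\mathcal N(p)$ can be added to all arms at once without leaving the nested model of $G$. Thus both data maps are submersions onto $\mathcal Z$ at that law, and hence almost everywhere.

Consider the interior laws of $G^+$ at which its data map is a submersion. Their image $\mathcal I$ is an open semialgebraic subset of $\mathcal Z$, and the rule abstains almost everywhere on $\mathcal I$. By (F3), these laws are dense among all laws of $G^+$, which include those of $G$. So the image of $G$ lies in the closure of $\mathcal I$, and only a null part of it lies outside $\mathcal I$. The preimage of a null set under a submersion is null. The rule therefore abstains at almost every law of $G$. ∎

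Corollary 1 follows from Theorem 1(iii) and Theorem 2(ii), together with Theorem 1(ii).

*Proof of Theorem 3.* Express linear independence through Gram determinants, and solvability through least-squares residuals. The algorithm then makes finitely many checks. Each concerns a rational function that is smooth at the true $(p,r)$ whenever that check is reached.

The empirical value of each such function is within $O_P(n^{-1/2})$ of the truth. The threshold $n^{-1/3}$ therefore classifies all of them correctly with probability tending to one. On that event the estimator is a fixed smooth function of the empirical laws. By Theorem 2, its value at the true laws is $\Psi^a$. The multinomial central limit theorem and the delta method complete the proof. ∎
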